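\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}{Hypothesis}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wosc}{wosc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Ergodic problems with Neumann boundary conditions\\ in stationary media without mixing assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

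\begin{document}
\maketitle

\begin{abstract}
We prove that the Neumann cell problem for a uniformly elliptic Bellman equation in a half-space homogenizes almost surely in every stationary medium which is ergodic along the boundary. The diffusion matrix, the direction of reflection and the boundary reward may all be random and controlled, and no mixing is assumed. Convexity cannot be dropped: we construct an Isaacs equation for which the limit does not exist. The main tool is a boundary substitute for the Alexandrov--Bakelman--Pucci estimate. We apply the result to optimal ergodic control and to ergodic BSDEs with rapidly oscillating coefficients in bounded domains.
\end{abstract}

\section{Introduction}

Our subject is the boundary ergodic problem in the half-space $H=\{y_d>0\}$ of $\R^d$, $d\geq2$:
\begin{equation}\label{erg}
F(D^2v,y)=0\ \text{ in } H,\qquad L(\nabla v,y)=\mu\ \text{ on }\partial H.
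\end{equation}
The unknown is the pair $(v,\mu)$, and the data are as follows:
\begin{itemize}
\item $F(P,y)=\sup_{u\in U}a^u(y):P$, with uniformly elliptic matrices $a^u$;
\item $L(p,y)=\sup_{u\in U}\{\gamma^u(y)\cdot p+g^u(y)\}$, with $\gamma^u,g^u$ bounded and $\gamma^u\cdot e_d=1$;
\item the fields $a^u,\gamma^u,g^u$ are random, stationary under the translations of $\R^d$, and ergodic under those which preserve $H$.
\end{itemize}
The constant $\mu$ should be the best mean reward per unit of boundary local time for a controlled reflected diffusion. Bounded solutions of \eqref{erg} cannot be expected in a random medium, so one considers instead the bounded solution of the cell problem
\begin{equation}\label{cell}
F(D^2v_R,y)=0\ \text{ in }\{0<y_d<R\},\qquad L(\nabla v_R,y)=0\ \text{ on }\partial H,\qquad v_R=0\ \text{ on }\{y_d=R\}.
\end{equation}
The question is whether there is a constant $\mu$ such that, almost surely and locally uniformly,
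\begin{equation}\label{limit}
R^{-1}v_R(Rx)\longrightarrow\mu(1-x_d)\qquad\text{as }R\to\infty .
\end{equation}
If so, $v_R-\mu(R-y_d)$ solves \eqref{erg} in the strip and is $o(R)$ at distance $O(R)$ from the origin.

Richou \cite{Ri} introduced ergodic backward stochastic differential equations (EBSDEs) with a boundary constant $\mu$ in bounded convex domains, after the analytic work of Barles and Da Lio \cite{BD}. Madec \cite{Ma} treated unbounded convex domains with a weakly dissipative drift. His solutions do not determine $\mu$, and for a case where it is determined in an unbounded domain he refers to Barles, Da Lio, Lions and Souganidis \cite{BDLS}, who work in periodic half-space type domains (see also \cite{Ta,Ar,CK}). We follow this second direction. There is no confining drift, and we remove the periodicity.

In the interior, ergodicity alone gives homogenization. This is due to Papanicolaou and Varadhan \cite{PV} for linear equations, and to Caffarelli, Souganidis and Wang \cite{CSW} for fully nonlinear ones, convex or not. Both proofs rest on the Alexandrov--Bakelman--Pucci (ABP) estimate, by which the diffusion spends little time in sets of small volume.

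Feldman, Kim and Souganidis \cite{FKS} treated random boundary data. In their work $F$ does not depend on $y$, the reflection is normal, and the data satisfy quantitative mixing conditions, so that concentration inequalities apply. They explain that the qualitative method is blocked by the lack of an ABP estimate for boundary data, since boundary measures of nondivergence operators can be singular \cite{Wu}. They also leave open the case where the second order term and the boundary data both oscillate.

We obtain the following results.
\begin{enumerate}
\item The limit \eqref{limit} holds under stationarity and ergodicity alone, with all coefficients oscillating (Theorem \ref{main}). The constant $\mu$ is the value of an optimal ergodic control problem (Theorem \ref{control}).
\item In contrast with the interior theory, this is false without convexity, even for normal reflection and an operator independent of $y$ (Theorem \ref{counter}).
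\item In a bounded smooth domain, the EBSDE with Neumann condition homogenizes when its diffusion matrix, driver and boundary reward are rapidly oscillating stationary fields (Theorem \ref{domain}). In a strictly convex domain, ergodicity under $\R^d$ is enough.
\end{enumerate}
In the third result the diffusion matrix is not controlled and the convergence is in probability. We do not treat fully nonlinear equations in curved domains.

Let us describe the method. The measure $\pi$ which records where local time is spent can be singular because the coefficients at height $r$ can oscillate on the scale $r$, for every $r$. One operator cannot do this above many parallel hyperplanes. Indeed, the averages of $a$ with respect to its invariant measure $m$ form a bounded martingale across scales, so their oscillations are square summable at almost every point. By stationarity, $\partial H$ is a typical hyperplane. These oscillations are small only in a weak norm. This suffices, because the occupation measure of the reflected process has a H\"older density with respect to $m$. The outcome is Theorem \ref{abp}, a two-sided comparison of $\pi$ with Lebesgue measure which tolerates arbitrary controls below a Lipschitz graph. It lets the controller collect, in one strategy, every gain that appears at some large scale. Hence the upper and lower limits of the value coincide.

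Deducing the $A_\infty$ property from a square function bound goes back to Fefferman, Kenig and Pipher \cite{FKP}. The comparison with constant coefficients at each scale follows the scheme of \cite{DLM,BTZ}, where a Carleson condition on strong oscillations of the coefficients is an assumption. Our weak oscillations resemble the $\alpha$-numbers of Tolsa \cite{To}. The counterexample uses Ziliotto's idea \cite{Zi} of favouring the two players in turn at larger and larger scales.

Section 2 describes the forward process. Section 3 proves the estimate on the boundary measure. Section 4 treats the half-space, the control problem and the counterexample, and Section 5 treats EBSDEs in bounded domains. Three technical lemmas are proved in the Appendix.

\section{The forward process}

\subsection{General notation}

We write $y=(y',y_d)$ and identify $\partial H$ with $\R^{d-1}$. Open balls are denoted by $B(x,r)$, and $\Delta(x,r)=B(x,r)\cap\partial H$. We write $B_r,\Delta_r$ when $x=0$. Lebesgue measure, on $\R^d$ or on $\partial H$, is denoted by $|\cdot|$. Fix $\Lambda\geq1$, and let $\Sym$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $\Lambda$, and $A\approx B$ means $cA\leq B\leq CA$.

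The medium is a standard probability space $(\Omega,\mathscr F,\PP)$ with a measurable, measure preserving action $(T_y)_{y\in\R^d}$. A field is stationary if $f(y+z,\omega)=f(y,T_z\omega)$. We use $\EE$ for the medium and $\E$ for processes in a fixed medium.

\begin{hypo}\label{hyp1}
The set $U$ is countable, and for $u\in U$:
\begin{itemize}
\item $a^u$, $\gamma^u$ and $g^u$ are stationary fields on $\R^d$;
\item $a^u\in\Sym$, $\gamma^u\cdot e_d=1$, $|\gamma^u|\leq\Lambda$ and $|g^u|\leq\Lambda$;
\item these fields are smooth in $y$, and each derivative is bounded uniformly in $(u,y,\omega)$.
\end{itemize}
\end{hypo}

\begin{hypo}\label{hyp2}
The action $(T_y)_{y\in\partial H}$ is ergodic.
\end{hypo}

We fix $u_0\in U$ and put $a=a^{u_0}$.

\subsection{Admissible processes}

Fix $\omega$. An admissible process starting from $x\in\Hb$ is a continuous adapted process $(X,K,J)$, on some filtered probability space, such that
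\[
X_t=x+N_t+\int_0^t\gamma_s\der K_s\in\Hb,\qquad J_t=\int_0^tg_s\der K_s .
\]
Here $N$ is a martingale with $N_0=0$ and $\mathrm d\langle N\rangle_t=2A_t\der t$, and $K$ starts from $0$, is nondecreasing, and increases only when $X\in\partial H$. The matrix $A_t$ lies in the closed convex hull of $\{a^u(X_t)\}_u$, and $(\gamma_t,g_t)$ in that of $\{(\gamma^u,g^u)(X_t)\}_u$. We denote by $\tau_O$ the exit time from an open set $O\subset\R^d$.

We use the following classical facts. They are uniform over admissible processes, and they also hold conditionally after a stopping time.

\emph{Steering.} Let $\phi:[0,1]\to\R^d$ be Lipschitz with $\phi(0)=0$, and let $\theta>0$. The event $\sup_{t\leq1}|R^{-1}N_{R^2t}-\phi(t)|<\theta$ has probability bounded below in terms of $d,\Lambda,\theta$ and the Lipschitz constant \cite[Section I.8]{Bas}. We have $K_t=\sup_{s\leq t}(x_d+N^d_s)^-$ and $|X-x-N|\leq\Lambda K$. So, with probability bounded below independently of the scale, $X$ follows any prescribed curve in $\Hb$. If the curve ends on $\partial H$, then $X$ can also be made to gain there a local time proportional to the scale.

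\emph{Hitting.} Let $z\in\Hb$, and let $Q\subset B(z,R)\cap\Hb$ be compact with $|Q|\geq\theta R^d$. A process started in $B(z,R)$ hits $Q$ before $\tau_{B(z,2R)}$ with probability at least $c(\theta)>0$. This is the Krylov--Safonov estimate \cite{KS}, applied after steering into an interior ball which contains a fixed fraction of $Q$.

\emph{Local time.} For a ball $B$ of radius $R$, optional stopping for $X^d-K$ and steering give
\begin{equation}\label{loc}
\E K_{\tau_B}\leq2R,\qquad\text{and}\qquad \E K_{\tau_B}\geq cR\ \text{ if $X_0\in\partial H$ is the centre of $B$}.
\end{equation}

\emph{Dynamic programming.} The admissible laws form a Borel family, stable under conditioning and concatenation. Thus value functions are universally measurable, they satisfy the dynamic programming principle, and nearly optimal laws can be chosen measurably in the starting point \cite{NH}.

For $|\mu|\leq\Lambda$ and $y\in\partial H$ we set
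\[
v^\mu_O(x)=\sup\E\big[J_{\tau_O}-\mu K_{\tau_O}\big],\qquad w^\mu(y,R)=R^{-1}v^\mu_{B(y,R)}(y),
\]
where the supremum is over admissible processes starting from $x$. Note that $v_O^\mu=0$ outside $O$.

\begin{lemm}\label{holder}
There is $\alpha\in(0,1)$, depending only on $d$ and $\Lambda$, with the following property. If $O$ is a ball of radius $R$ centred on $\partial H$, or the set $\{y_d<R\}$, then $|v_O^\mu|\leq CR$ and $|v_O^\mu(x)-v_O^\mu(y)|\leq CR^{1-\alpha}|x-y|^\alpha$. Moreover,
\begin{equation}\label{equi}
|w^\mu(y,R)-w^\mu(z,R')|\leq C\Big(\frac{|y-z|+|R-R'|}{R}\Big)^\alpha .
\end{equation}
\end{lemm}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

By dynamic programming and comparison \cite{Bar}, the unique bounded viscosity solution of \eqref{cell} is $v_R=v^0_{\{y_d<R\}}$.

\subsection{Cycles}\label{seccycles}

Let $\rho$ be a continuous function on $\partial H$ with positive infimum. Let $s_1$ be the first time that $X$ is on $\partial H$. Given $s_n$, put $y_n=X_{s_n}$, let $s_n'$ be the next exit time from $B(y_n,\rho(y_n))$, and let $s_{n+1}$ be the first time $t\geq s_n'$ with $X_t\in\partial H$. The intervals $[s_n,s_n']$ are called cycles, and $K$ is constant between them. Let $\Gamma_n$ be the conditional expectation, at time $s_n$, of the increment of $J-\mu K$ over the $n$th cycle.

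Let $O$ be bounded, let $\rho^*=\sup_{O\cap\partial H}\rho$, and let $\tau\leq\tau_O$ be a stopping time. Apply \eqref{loc} to each cycle, and to what remains after $\tau$ of the cycle in progress. This gives
\begin{equation}\label{cycles}
\E\sum_{s_n<\tau}\rho(y_n)\leq C(\E K_\tau+\rho^*),\qquad
\Big|\E[J_\tau-\mu K_\tau]-\E\sum_{s_n<\tau}\Gamma_n\Big|\leq C\rho^* .
\end{equation}
We always have $\Gamma_n\leq\rho(y_n)w^\mu(y_n,\rho(y_n))$. For $\eta>0$, concatenation gives a process with $A_t=a(X_t)$ outside the cycles and
\begin{equation}\label{opt}
\Gamma_n\geq\rho(y_n)\big(w^\mu(y_n,\rho(y_n))-\eta\big).
\end{equation}
We call such a process $\eta$-optimal for $\rho$.

\section{The boundary measure}

\subsection{Weak oscillations of the coefficients}

An adjoint solution in an open set $O$ is a nonnegative Radon measure $m$ with $\int a:D^2\varphi\der m=0$ for all $\varphi\in C_c^\infty(O)$. It has a smooth density, also denoted by $m$. We need three known results. Their constants depend only on $d$ and $\Lambda$.
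\begin{itemize}
\item[(K1)] A nonzero adjoint solution in $\R^d$ is doubling, and it satisfies a reverse H\"older inequality with exponent $d/(d-1)$ \cite{FS}. In particular, for a subset $E$ of a cube $Q$, $m(E)\geq m(Q)/2$ implies $|E|\geq c|Q|$.
\item[(K2)] The ratio $V$ of two positive adjoint solutions in $B(z,2r)$ satisfies the Harnack inequality in $B(z,r)$ \cite{Bau,FGMS,Es}. Hence, decreasing $\alpha$ if necessary,
\begin{equation}\label{ratio}
|\log V(x)-\log V(y)|\leq C(|x-y|/r)^\alpha,\qquad x,y\in B(z,r).
\end{equation}
\item[(K3)] If $a$ is stationary and ergodic, there is a positive stationary adjoint solution $m$ in $\R^d$ with $\EE\, m(0)=1$ \cite{PV}.
\end{itemize}

Let $\mathscr T_\beta(x,r)$ be the set of functions $\varphi$ with compact support in $B(x,r)$ such that $\varphi(x+r\,\cdot)$ has $C^\beta$ norm at most $1$. Let $\nu$ be a doubling measure on a Euclidean space and $h$ a bounded Borel function. We denote by $h_\nu(x,r)$ the average of $h$ for the measure $\chi((y-x)/r)\nu(\mathrm dy)$, where $\chi\in C_c^\infty(B_1)$ is a fixed nonnegative function equal to $1$ on $B_{1/2}$. The weak oscillation of $h$ is
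\[
\wosc[h,\nu](x,r)=\frac1{\nu(B(x,r))}\sup_{\varphi\in\mathscr T_\alpha(x,r)}\Big|\int\varphi\,\big(h-h_\nu(x,r)\big)\der\nu\Big| .
\]
Testing with $\chi$ shows that $h_\nu(x,r)$ is the best constant here, up to a bounded factor. In the same way, if $B(y,s)\subset B(x,r)$ and $s\geq\theta r$, then
\begin{equation}\label{mono}
|h_\nu(y,s)-h_\nu(x,r)|+\wosc[h,\nu](y,s)\leq C_\theta\wosc[h,\nu](x,r).
\end{equation}
We abbreviate $e=\wosc[a,m]$.

\begin{lemm}\label{carleson}
With a constant depending also on $\alpha$ and on the doubling constant of $\nu$ in a fixed dilate of $B(z,t)$,
\begin{equation}\label{carl}
\int_{B(z,t)}\int_0^t\wosc[h,\nu](x,r)^2\,\frac{\mathrm dr}r\,\nu(\mathrm dx)\leq C\|h\|_\infty^2\,\nu(B(z,t)).
\end{equation}
If $m$ is given by \emph{(K3)}, the stationary field $S(x)=\int_0^\infty e(x,r)^2\der r/r$ satisfies $\EE\,S(0)\leq C$.
\end{lemm}
\begin{proof}
See Appendix \ref{appB}.
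\end{proof}

\subsection{An ABP estimate on the boundary}

The rest of this section is deterministic. One should think of $M$ as the occupation measure of a reflected process, and of $\pi$ as the distribution of its local time. Constants may now depend on $d$, $\Lambda$, $\alpha$ and the number $D$ below.

\begin{hypo}\label{hyp3}
We are given a Borel field $a:B_1\to\Sym$, a measure $m$ on $B_1$ with doubling constant $D$, a positive function $\rho$ on $\partial H$, and finite measures $M$ on $B_1\cap\Hb$ and $\pi$ on $\Delta_1$, with $M(B_{1/2})>0$. They satisfy the following.
\begin{itemize}
\item There are Borel fields $\tilde a\in\Sym$ and $\tilde\gamma$, with $\tilde\gamma\cdot e_d=1$ and $|\tilde\gamma|\leq\Lambda$, such that
\begin{equation}\label{adj}
\Big|\int\tilde a:D^2\varphi\der M+\int\tilde\gamma\cdot\nabla\varphi\der\pi\Big|\leq D\int|\nabla\varphi|\der M,\qquad\varphi\in C_c^2(B_1).
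\end{equation}
\item In $\{y\in B_1:y_d>\rho(y')\}$ we have $\tilde a=a$ and $M=Vm$. The density $V$ satisfies \eqref{ratio}, with constant $D$, whenever $B(z,2r)$ lies in this set.
\end{itemize}
\end{hypo}

Below the graph of $\rho$, the field $\tilde a$ is arbitrary. For $E\subset\partial H$ put $E^\rho=\bigcup_{x\in E}\Delta(x,\rho(x))$.

\begin{theo}\label{abp}
There is $\kappa\in(0,1/8)$ with the following property. Assume Hypothesis \ref{hyp3}, with $\rho\leq\kappa$ and $\rho$ $\kapp a$-Lipschitz. Let $N\geq1$ and
\[
\Sigma=\Big\{x\in\Delta_{1/2}:\int_{\rho(x)}^{1/4}e(x,r)^2\,\frac{\mathrm dr}r>N\Big\}.
\]
Then there is $C_N$ such that, for every Borel set $E\subset\Delta_{1/8}$,
\begin{equation}\label{two}
\frac{\pi(E)}{\pi(\Delta_{1/2})}\leq C_N\big(|E^\rho|+|\Sigma|\big)^{1/C_N},\qquad
\frac{\pi(E^\rho)}{\pi(\Delta_{1/2})}\geq\frac1{C_N}\big(|E|-|\Sigma|\big)_+^{C_N}.
\end{equation}
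\end{theo}

We need three lemmas. In them $x\in\Delta_{1/2}$, and $r$ is so small that the fixed dilates of $B(x,r)$ which occur lie in $B_1$.

\begin{lemm}\label{doubling}
We have $M(B(x,2r))\leq CM(B(x,r))$ and $M(B(x,r))\approx r\,\pi(\Delta(x,r))$. In particular $\pi$ is doubling.
\end{lemm}
\begin{proof}
See Appendix \ref{appC}.
\end{proof}

Put $q=\wosc[\tilde\gamma,\pi]$, and define
\begin{align*}
b(x,r)&=\frac1{M(B(x,r))}\sup_{\varphi\in\mathscr T_1(x,r)}\Big|\int\varphi\,\big(\tilde a-a_m(x,r)\big)\der M\Big|,\\
\delta(x,r)&=\frac1{M(B(x,r))}\inf_{l\in\R}\ \sup_{\varphi\in\mathscr T_2(x,r)}\Big|\int\varphi\der M-l\int_H\varphi\der y\Big| .
\end{align*}
Thus $b$ measures the oscillation of the coefficients as seen by $M$, and $\delta$ the distance from $M$ to a multiple of Lebesgue measure. The quantities $e,q,b,\delta$ are all bounded by $C$. We first control $b$ by $e$.

\begin{lemm}\label{lemb}
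Let $\theta\in(0,1/8)$, and assume that $\rho\leq\theta r/100$ on $\Delta(x,3r)$. Then, with $C$ independent of $\theta$,
\[
b(x,r)\leq C_\theta\,e(x,3r)+\frac{C\theta}{\pi(\Delta(x,2r))}\int_{\Delta(x,2r)}b(y,\theta r)\,\pi(\mathrm dy).
\]
\end{lemm}
\begin{proof}
Fix an even smooth probability density $p$ on $\partial H$, supported in $\Delta_1$ and positive on $\overline{\Delta}_{1/2}$. Here and below,
\[
p_s=s^{1-d}p(\cdot/s),\qquad k_s=p_s*\pi .
\]
Let $\varphi\in\mathscr T_1(x,r)$ and $s=\theta r/2$. With a cutoff in the last variable, write $\varphi=\varphi_1+\varphi_2$ on $\Hb$, where $\varphi_1$ is supported in $\{z_d\geq s/2\}$ and $\varphi_2$ in $\{|z_d|\leq s\}$.

Apply \eqref{ratio} along a chain of balls leading to $B(x+re_d/2,r/8)$. Since $m$ is doubling, we get $V\leq C_\theta M(B(x,r))/m(B(x,r))$ on the support of $\varphi_1$. The rescaled $C^\alpha$ norm of $\varphi_1V$ obeys the same bound. Therefore
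\[
\Big|\int\varphi_1(\tilde a-a_m(x,r))\der M\Big|=\Big|\int\varphi_1V\,(a-a_m(x,r))\der m\Big|\leq C_\theta\,e(x,r)M(B(x,r)).
\]
Next, $\varphi_2=\int_{\Delta(x,2r)}\varphi^y\,\pi(\mathrm dy)$, where $\varphi^y(z)=\varphi_2(z)p_s(z'-y)/k_s(z')$. By doubling, $c\,\pi(\Delta(y,\theta r))\varphi^y\in\mathscr T_1(y,\theta r)$. Lemma \ref{doubling} and \eqref{mono} give
\[
\Big|\int\varphi^y(\tilde a-a_m(x,r))\der M\Big|\leq C\theta r\,\big(b(y,\theta r)+C_\theta e(x,3r)\big).
\]
Integrate in $y$ and divide by $M(B(x,r))\approx r\pi(\Delta(x,2r))$.
\end{proof}

We now control $\delta$ by $b$ and $q$.

\begin{lemm}\label{lemd}
For every sufficiently small $\theta>0$,
\[
\delta(x,\theta r)\leq\tfrac12\delta(x,r)+C_\theta\big(b(x,r)+q(x,r)+r\big).
\]
\end{lemm}
\begin{proof}
Write $\beta=b(x,r)+q(x,r)+r$, $\delta=\delta(x,r)$, $\bar a=a_m(x,r)$ and $\bar\gamma=\tilde\gamma_\pi(x,r)$. Since $\delta$ is bounded, we may assume that $\beta$ is as small as we wish in terms of $\theta$. Rescale $B(x,r)$ to $B_1$ and normalize $M(B_1)=1$. If $\varphi\in C_c^3(B_1)$ and $\bar\gamma\cdot\nabla\varphi=0$ on $\partial H$, then \eqref{adj} and an integration by parts give
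\begin{equation}\label{frozen}
\Big|\int\bar a:D^2\varphi\der M\Big|\leq C\beta\|\varphi\|_{C^3},\qquad\int_H\bar a:D^2\varphi\der y=0 .
\end{equation}

Choose $\zeta\in C_c^\infty(B_1)$ with $\bar\gamma\cdot\nabla\zeta=0$ on $\partial H$ and $\zeta=1$ on $B_{2c_1}$, where $c_1=c_1(\Lambda)>0$. Let $\mathscr G(z,y)$ be the Green kernel of $\bar a:D^2$ in $H$ with the boundary operator $\bar\gamma\cdot\nabla$. It is explicit after a linear change of variables \cite[Section 6.7]{GT}, up to an additive renormalization if $d=2$, and it is smooth off the diagonal of $\Hb\times\Hb$.

For $f\in C_c^2(B_{c_1})$ put $\varphi=\zeta\int_H\mathscr G(\cdot,y)f(y)\der y$, extended across $\partial H$. By the Schauder estimates $\|\varphi\|_{C^3}\leq C\|f\|_{C^2}$. On $\Hb$ we have
\[
\bar a:D^2\varphi=f-\int_H\mathscr K(\cdot,y)f(y)\der y,\qquad \mathscr K=-2\bar a\nabla\zeta\cdot\nabla_z\mathscr G-\mathscr G\,\bar a:D^2\zeta ,
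\]
and all derivatives of $\mathscr K$ are bounded for $y\in B_{c_1}\cap\Hb$. Let $h(y)=\int\mathscr K(z,y)M(\mathrm dz)$. The first part of \eqref{frozen} becomes
\begin{equation}\label{approx}
\Big|\int f\der M-\int_Hfh\der y\Big|\leq C\beta\|f\|_{C^2}.
\end{equation}
The second part gives $\int_H\mathscr K(z,y)\der z=1$. We may therefore subtract from $M$ any multiple of Lebesgue measure when computing $\nabla h$. Consequently $\|h\|_{C^3}\leq C$ and $|\nabla h|\leq C\delta$.

We claim that $h\geq c$ on $B_{c_1/2}\cap\Hb$ when $\beta$ is small. Along any sequence with $\beta\to0$, a subsequence of $(h,\bar a,\bar\gamma)$ converges, with $h\to h_0$ in $C^2$. By \eqref{approx} and Lemma \ref{doubling}, $h_0$ is nonnegative and not identically zero. By \eqref{frozen} it solves $\bar a:D^2h_0=0$ with the adjoint boundary condition. That condition is a homogeneous oblique derivative condition, in which $\partial_dh_0$ has coefficient $\bar a_{dd}>0$. The strong maximum principle and Hopf's lemma give $h_0>0$, which proves the claim.

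For $\theta<c_1/2$ and $\beta$ small in terms of $\theta$, \eqref{approx} now gives $M(B_\theta)\geq c\theta^d$. For $f\in\mathscr T_2(0,\theta)$ it also gives
\[
\Big|\int f\der M-h(0)\int_Hf\der y\Big|\leq C\theta^{d+1}\delta+C\theta^{-2}\beta .
\]
Hence $\delta(x,\theta r)\leq C\theta\delta+C_\theta\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abp}]
In Steps 1 to 3 we assume that $\Sigma$ is empty, and we show that
\[
k(x)=\rho(x)^{1-d}\pi(\Delta(x,\rho(x)))
\]
is an $A_\infty$ weight. Let $z\in\Delta_{1/3}$ and $t\leq t_0$, where $t_0$ is a small constant.

\textbf{Step 1: a Carleson estimate.} Put $s(x,r)=b(x,r)+q(x,r)+\delta(x,r)+r$. We claim that
\begin{equation}\label{step1}
\int_{\Delta(z,4t)}\int_{\rho(x)\leq r\leq4t}s(x,r)^2\,\frac{\mathrm dr}r\,\pi(\mathrm dx)\leq CN\pi(\Delta(z,t)).
\end{equation}
Let $\theta$ be a small constant, to be fixed, and take $\kappa\leq\min(\theta/400,t_0/4)$. If $\rho(x)<\kappa r$, then Lemma \ref{lemb} applies. So in all cases
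\[
b(x,r)^2\leq C_\theta e(x,3r)^2+C\one_{\{r\leq\rho(x)/\kappa\}}+\frac{C\theta^2}{\pi(\Delta(x,2r))}\int_{\Delta(x,2r)}b(y,\theta r)^2\pi(\mathrm dy).
\]
Integrate against $\pi(\mathrm dx)\der r/r$ over
\[
\mathscr R=\{(x,r):\rho(x)\leq r\leq4t,\ |x-z|\leq20t-4r\}.
\]
If $(x,r)\in\mathscr R$ and $y\in\Delta(x,2r)$, then either $(y,\theta r)\in\mathscr R$ or $\theta\rho(y)/2\leq\theta r<\rho(y)$. By Fubini's theorem and doubling, the finite integral $I$ of $b^2$ over $\mathscr R$ satisfies
\[
I\leq C_{\theta,\kappa}N\pi(\Delta(z,t))+C\theta^2I .
\]
Fix $\theta$ so that $C\theta^2\leq1/2$ and Lemma \ref{lemd} holds, and then fix $\kappa$. This proves the part of \eqref{step1} concerning $b$. The part concerning $q$ is \eqref{carl} with $\nu=\pi$. Finally, squaring Lemma \ref{lemd} and integrating in $r$ gives, for each $x$ with $\rho(x)\leq4t$,
\[
\int_{\rho(x)}^{4t}\delta^2\,\frac{\mathrm dr}r\leq C+C\int_{\rho(x)}^{4t}(b^2+q^2)\,\frac{\mathrm dr}r .
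\]

\textbf{Step 2: flatness of $\pi$.} Let $j_r(x)=\int r^{-1}(x-y)p_r(x-y)\,\pi(\mathrm dy)$. Then $\partial_rk_r=-\operatorname{div}j_r$ and $|j_r|\leq k_r$. We claim that
\begin{equation}\label{step2}
|j_r(x)|+r|\nabla k_r(x)|\leq C\,s(y,4r)\,k_r(x)\qquad\text{if }|x-y|\leq r .
\end{equation}
Each component on the left has the form $r^{1-d}\int f\der\pi$. Here $f$ is supported in $\Delta(x,r)$, has bounded derivatives on the scale $r$, and has Lebesgue integral zero because $p$ is even.

Test \eqref{adj} with $\varphi(z)=z_df(z')\chi_0(z_d/r)$, where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. On $\partial H$ we have $\tilde\gamma\cdot\nabla\varphi=f$. For a constant matrix $A$ we have $\int_HA:D^2\varphi=-A_{dd}\int f=0$. So the definitions of $b(y,4r)$ and $\delta(y,4r)$ give
\[
\Big|\int f\der\pi\Big|\leq Cs(y,4r)\,r^{-1}M(B(y,4r)).
\]
Lemma \ref{doubling} yields \eqref{step2}.

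\textbf{Step 3: an entropy bound.} Normalize $\pi(\Delta(z,t))=t^{d-1}$. If $\rho(z)>t/4$, then $k$ is comparable to a constant on $\Delta(z,t)$. Suppose instead that $\rho(z)\leq t/4$. Then $\rho\leq t/2$ on $\Delta(z,2t)$. By Fubini's theorem and doubling, the integrals of $k$ over $\Delta(z,t)$ and $\Delta(z,2t)$ are both comparable to $t^{d-1}$.

Let $\zeta$ be a cutoff function equal to $1$ on $\Delta(z,t)$ and supported in $\Delta(z,2t)$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $Z(x,r)=\vartheta(\rho(x)/r)$. Then $\partial_rZ(x,\cdot)$ is a probability density on $[\rho(x),2\rho(x)]$, and $|\nabla Z|\leq2\kappa\,\partial_rZ$. Differentiate $\int\zeta Zk_r\log k_r\der x$ in $r$ and integrate by parts:
\begin{align*}
\int\zeta k_t\log k_t\der x={}&\int_0^t\!\!\int\zeta\big[\partial_rZ\,k_r\log k_r+(1+\log k_r)\nabla Z\cdot j_r\big]\der x\der r\\
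&+\int_0^t\!\!\int Z(1+\log k_r)\nabla\zeta\cdot j_r\der x\der r+\int_0^t\!\!\int\zeta Z\,\frac{\nabla k_r\cdot j_r}{k_r}\der x\der r .
\end{align*}
By doubling, $|\log k_r|\leq C(1+\log(t/r))$. So the left side and the second term on the right are $O(t^{d-1})$.

In the last term write $1/k_r(x)=k_r(x)^{-2}\int p_r(x-y)\pi(\mathrm dy)$. On the support of the integrand, $\rho(y)\leq4r$. By \eqref{step2} and \eqref{step1}, this term is $O(Nt^{d-1})$.

The bracket in the first term is at least $\partial_rZ\,(\frac12k_r\log^+k_r-C-Ck_r)$, and $k_r\approx k$ where $\partial_rZ\neq0$. We conclude that
\[
\int_{\Delta(z,t)}k\log^+k\der x\leq CNt^{d-1}.
\]
Hence there is $c_N>0$ such that, in each of the balls $\Delta(z,t)$, a subset of relative Lebesgue measure at most $c_N$ carries at most half of the integral of $k$. This is one of the standard characterizations of $A_\infty$ weights \cite{CF}. After covering $\Delta_{1/4}$ by balls of a fixed small radius, the usual $A_\infty$ inequalities give
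\begin{equation}\label{ainf}
C_N^{-1}|E|^{C_N}\leq\frac1{\pi(\Delta_{1/2})}\int_Ek\der x\leq C_N|E|^{1/C_N},\qquad E\subset\Delta_{1/4}.
\end{equation}

\textbf{Step 4: the exceptional set.} We may assume that $\Sigma\neq\Delta_{1/2}$. Put
\[
\tilde\rho(x)=\max\big\{\rho(x),\ \kappa\min(1,\dist(x,\Delta_{1/2}\setminus\Sigma))\big\}.
\]
Hypothesis \ref{hyp3} still holds with $\tilde\rho$. For $x\in\Delta_{1/2}$, choose $\hat x\in\Delta_{1/2}\setminus\Sigma$ with $|x-\hat x|\leq2\tilde\rho(x)/\kappa$. If $\tilde\rho(x)\leq r\leq\kappa/12$, then $3r/\kappa\geq\rho(\hat x)$, and $e(x,r)\leq Ce(\hat x,3r/\kappa)$ by \eqref{mono}. So the exceptional set for $\tilde\rho$ and $CN$ is empty, and the corresponding weight $\tilde k$ satisfies \eqref{ainf}.

Since $\tilde\rho=\rho$ on $E\setminus\Sigma$, Fubini's theorem gives $\int_{E\setminus\Sigma}\tilde k\leq C\pi(E^\rho)$. This proves the second inequality of \eqref{two}.

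Fubini's theorem also gives $\pi(E)\leq C\int_{E'}\tilde k$, where $E'=\bigcup_{y\in E}\Delta(y,\tilde\rho(y)/2)$. Such a ball lies in $E^\rho$ if $\tilde\rho(y)=\rho(y)$, and in $\Sigma$ otherwise. This proves the first inequality.
\end{proof}

\section{The ergodic problem in a half-space}

\subsection{Existence of the boundary ergodic constant}

\begin{theo}\label{main}
Under Hypotheses \ref{hyp1} and \ref{hyp2} there is a deterministic constant $\mu$ such that, $\PP$-almost surely, \eqref{limit} holds locally uniformly in $\{0\leq x_d\leq1\}$.
\end{theo}

We first prove the corresponding statement in half-balls.

\begin{prop}\label{balls}
Under the same hypotheses there is $\mu\in[-\Lambda,\Lambda]$ such that, almost surely, for every $l>0$,
\[
\sup_{y\in\Delta_{lR}}|w^\mu(y,R)|\longrightarrow0\qquad\text{as }R\to\infty .
\]
\end{prop}
\begin{proof}
By \eqref{equi}, the upper and lower limits of $w^\mu(0,R)$ are invariant under $(T_y)_{y\in\partial H}$, so they are deterministic. The lower limit is Lipschitz in $\mu$ by \eqref{loc}. It is nonnegative for $\mu=-\Lambda$ and nonpositive for $\mu=\Lambda$. Choose $\mu$ for which it vanishes, and write $w=w^\mu$.

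\textbf{Step 1: local uniformity.} Let $\eta>0$. By the ergodic theorem, the set
\[
\{y\in\partial H:w(y,R)\geq-\eta\text{ for all }R\geq R_0\}
\]
has a density, which tends to $1$ as $R_0\to\infty$. So, given $l$ and $\theta>0$, for $R_0$ and then $R$ large it comes within distance $\theta R$ of every point of $\Delta_{lR}$. By \eqref{equi}, almost surely,
\begin{equation}\label{lower}
\liminf_{R\to\infty}\ \inf_{y\in\Delta_{lR}}w(y,R)\geq0\qquad\text{for every }l.
\end{equation}
The same argument applies to the upper limit. It therefore suffices to rule out that $\limsup_Rw(0,R)=3c_0>0$.

Assume this, and fix a small $\eta>0$. In the rest of the proof, $c$, $C$ and $\theta$ may depend on $c_0$, but \emph{not on} $\eta$.

\textbf{Step 2: a favourable scale at each point.} Let $\kappa'=\kappa/2$, where $\kappa$ is given by Theorem \ref{abp} with the constants of (K1) and (K2). Define
\[
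\rho_0(x)=1+\sup\big\{(R-\kappa'|x-y|)_+:\ y\in\partial H,\ R>0,\ w(y,R)<-\eta\big\},
\]
with $\sup\emptyset=0$. Suppose that $|x|\leq T$ and $\rho_0(x)>1+\eps T$. Then $w(y,R)<-\eta$ for some $R>\eps T$ and $|y|\leq(\eps^{-1}+\kappa'^{-1})R$. By \eqref{lower} this is impossible for large $T$. So $\rho_0$ is finite and $\sup_{\Delta_T}\rho_0=o(T)$. Moreover $\rho_0$ is stationary and $\kappa'$-Lipschitz, and $w(y,R)\geq-\eta$ whenever $R\geq\rho_0(y)$.

Choose $N_1<N_2$ so that, with probability at least $1/2$, the origin belongs to
\[
Y=\big\{y:\ \rho_0(y)\leq N_1\text{ and }w(y,R)\geq2c_0\text{ for some }R\in[N_1,N_2]\big\}.
\]
Fix a typical $\omega$. By the Vitali covering lemma there are $z_i\in Y$ and $R_i\in[N_1,N_2]$ with $w(z_i,R_i)\geq2c_0$, such that the balls $\Delta(z_i,R_i/\kappa')$ are disjoint and their fivefold dilates cover $Y$. Put
\[
\rho(x)=\max\big\{\rho_0(x),\ \sup_i(R_i-\kappa'|x-z_i|)\big\}.
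\]
This function is $\kappa'$-Lipschitz and sublinear, and $\rho(z_i)=R_i$. By \eqref{equi} there is $\theta\in(0,1)$ such that
\begin{equation}\label{gain}
w(y,\rho(y))\geq c_0\one_{E}(y)-\eta\quad\text{for all }y\in\partial H,\qquad\text{where } E=\bigcup_i\Delta(z_i,\theta R_i).
\end{equation}

Let $T$ be large and $z=Te_1/2$. Let $E_T$ be the union of the closed balls $\overline\Delta(z_i,\theta R_i/2)$ with $z_i\in\Delta(z,T/40)$. By the ergodic theorem, $Y$ fills at least a third of $\Delta(z,T/80)$ for large $T$. Hence
\begin{equation}\label{dens}
|E_T|\geq cT^{d-1}.
\end{equation}

\textbf{Step 3: the process sees $E_T$.} Take a process started from $0$ which is $\eta$-optimal for $\rho$. Let $\tau=\tau_{B_T}$, and define
\[
M(Q)=\E\int_0^\tau\one_Q(X_t)\der t,\qquad\pi(Q)=\E\int_0^\tau\one_Q(X_t)\der K_t .
\]
Let $\tilde a$ be the density of $Q\mapsto\E\int_0^\tau\one_Q(X_t)A_t\der t$ with respect to $M$. Define $\tilde\gamma$ from $\gamma_t$ and $\pi$ in the same way. By It\^o's formula, \eqref{adj} holds in $B(z,T/4)$ with zero right side.

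During a cycle we have $X^d\leq2\rho(X')$. So, above the graph of $2\rho$, $\tilde a=a$ and $M$ is an adjoint solution, which is positive by steering. By (K1)--(K3), Hypothesis \ref{hyp3} holds with $2\rho$ once $B(z,T/4)$ is rescaled to $B_1$. For large $T$, the rescaled function $2\rho$ is at most $\kappa$ on $\Delta_1$.

Lemma \ref{carleson} and the ergodic theorem give $\int_{\Delta_T}S\leq CT^{d-1}$ for large $T$. Thus the rescaled exceptional set satisfies $|\Sigma|\leq C/N$. By \eqref{dens} we can choose $N$, independently of $\eta$, so that $|\Sigma|$ is at most half the measure of the rescaled set $E_T$.

Steering gives $\pi(\Delta(z,T/8))\geq cT$. The balls forming $E_T$ are disjoint, so doubling gives $\pi(E_T^{2\rho})\leq C\pi(E_T)$. The second inequality of \eqref{two} now yields
\begin{equation}\label{seen}
\pi(E_T)\geq cT .
\end{equation}

\textbf{Step 4: many cycles start in $E$.} Suppose that the $n$th cycle visits $E_T$ before time $\tau$, and that the first such visit is in $\overline\Delta(z_i,\theta R_i/2)$. Then $\rho(y_n)\leq2R_i$. By \eqref{loc}, the conditional expectation of the local time in the rest of this cycle is at most $CR_i$.

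By steering, with conditional probability at least $c$ the process then rises above the height $3R_i$ and returns to $\partial H$, staying in $\{|y'-z_i|<\theta R_i,\ y_d<5R_i\}$. On this event $y_{n+1}\in E$, $\rho(y_{n+1})\approx R_i$ and $s_{n+1}<\tau$. Summing over $n$ gives
\[
\pi(E_T)\leq C\,\E\sum_{s_n<\tau}\rho(y_n)\one_E(y_n).
\]
Combine this with \eqref{cycles}, \eqref{opt}, \eqref{gain} and \eqref{seen}:
\[
T\,w(0,T)\geq\E\sum_{s_n<\tau}\rho(y_n)\big(c_0\one_E(y_n)-2\eta\big)-o(T)\geq cT-C\eta T-o(T).
\]
For small $\eta$ we obtain $\liminf_Tw(0,T)>0$. This contradicts the choice of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ from Proposition \ref{balls}. Start the process from $Rx$, where $x$ ranges over a compact subset of $\{0\leq x_d\leq1\}$, and let $\tau$ be the hitting time of $\{y_d=R\}$. Since $\E K_\tau=R(1-x_d)$, we must prove that
\begin{equation}\label{goal}
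\sup\E[J_\tau-\mu K_\tau]=o(R).
\end{equation}
Let $\tau'=\tau\wedge\tau_{B_{lR}}$. From any point of the strip, the process reaches the top before moving a distance $2R$ with probability at least $c$. So the probability that $\tau'<\tau$ tends to $0$ as $l\to\infty$, uniformly over processes. Hence $\E[K_\tau-K_{\tau'}]\leq\eps_lR$, with $\eps_l\to0$.

Now use cycles of constant radius $\theta R$. We apply \eqref{cycles} to an arbitrary process for the upper bound, and to an $\eta$-optimal one with $\eta\to0$ for the lower bound. This gives
\[
\big|\sup\E[J_{\tau'}-\mu K_{\tau'}]\big|\leq ClR\sup_{y\in\Delta_{lR}}|w^\mu(y,\theta R)|+C\theta R .
\]
Divide by $R$, and let $R\to\infty$, then $\theta\to0$, then $l\to\infty$.
\end{proof}

\begin{rema}\label{directions}
Hypothesis \ref{hyp2} cannot be omitted, as one sees with a field $g$ depending only on $y_d$. If the action of $\R^d$ is ergodic, it holds for all but countably many orientations of the hyperplane \cite{PS}. Indeed, a centred function invariant under the translations in $\nu^\perp$ has its spectral measure on $\R\nu\setminus\{0\}$. For different lines these functions are orthogonal, and $L^2(\PP)$ is separable.
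\end{rema}

\subsection{Optimal ergodic control}

For an admissible process let $\tau(R)=\inf\{t:K_t\geq R\}$.

\begin{theo}\label{control}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, almost surely and for every starting point in $\Hb$,
\[
\lim_{R\to\infty}\frac1R\,\sup\E\int_0^{\tau(R)}g_t\der K_t=\mu .
\]
\end{theo}
\begin{proof}
Since $K_{\tau(R)}=R$, we need \eqref{goal} with $\tau=\tau(R)$. The preceding proof applies once we know that $\tau_{B_{lR}}<\tau(R)$ has uniformly small probability for large $l$ and $R$. By optional stopping, $X^d$ reaches $\sqrt lR$ before $\tau(R)$ with probability at most $2/\sqrt l$. By steering, $X$ leaves $B_{lR}$ before reaching this height with probability at most $C e^{-c\sqrt l}$.
\end{proof}

\subsection{Failure without convexity}

\begin{theo}\label{counter}
Let $d=3$. There are a uniformly elliptic, positively homogeneous operator $F=F(P)$ and a stationary field $g$, such that:
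\begin{itemize}
\item $|g|\leq1$, all derivatives of $g$ are bounded, and Hypothesis \ref{hyp2} holds;
\item the solution of \eqref{cell} with $L(p,y)=p_3+g(y)$ satisfies, almost surely,
\[
v_{R_{2n}}(0)/R_{2n}\to1,\qquad v_{R_{2n+1}}(0)/R_{2n+1}\to-1
\]
along a deterministic sequence $R_n\to\infty$.
\end{itemize}
In particular $v_R(0)/R$ does not converge, even in law.
\end{theo}
\begin{proof}
\textbf{Step 1: a planar problem.} Let $\phi$ be the $1$-periodic function equal to $6/5$, $3/5$, $6/5$ on the three thirds of $[0,1)$. The densities $\prod_{j<l}\phi(3^jx)$ are doubling on $\R$, uniformly in $l$, because adjacent triadic intervals of equal length have masses within a factor $2$. As $l\to\infty$, the proportion of ones among the first $l$ ternary digits concentrates at $1/5$ under these densities, and at $1/3$ under Lebesgue measure.

So for each $n\geq1$ there are one such density $k$ and smooth $1$-periodic functions $f_n,h_n$ with values in $[0,1]$ such that
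\[
\int_0^1f_nk\geq1-2^{-n},\qquad h_n=1\text{ on }\operatorname{supp}f_n,\qquad|\operatorname{supp}h_n\cap[0,1]|\leq2^{-n}.
\]
By doubling there is $c_*>0$, independent of $n$, $x$ and $t>0$, such that the probability measure on $[-1,1]$ proportional to $k(x-tz)\der z$ has variance in $[c_*,1]$. For functions of $(x,t)$ put
\[
F^+(D^2V)=\max_{|b|\leq1,\ c_*\leq c\leq1}\big[(b^2+c)V_{xx}+2bV_{xt}+V_{tt}\big].
\]

Let $V$ solve the planar problem \eqref{cell} for $F^+$, with $V_t+f_n=0$ at $t=0$. It is periodic in $x$ and $C^2$ up to the boundary \cite{MS}. Taking for $b$ and $c$ the mean and the variance of the measure above, we get
\begin{equation}\label{rays}
\int_{-1}^1\big(z^2V_{xx}+2zV_{xt}+V_{tt}\big)(x,t)\,k(x-tz)\der z\leq0 .
\end{equation}
Taylor's formula along the segment from $(y,0)$ to $(y+Rz,R)$ reads
\[
0=V(y,0)+RzV_x(y,0)-Rf_n(y)+\int_0^R(R-t)\big(z^2V_{xx}+2zV_{xt}+V_{tt}\big)(y+tz,t)\der t .
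\]
Integrate against $k(y)\der y\der z$ over $[0,1]\times[-1,1]$. By periodicity and \eqref{rays}, we obtain $\int_0^1V(\cdot,0)k\geq R\int_0^1f_nk$. Lemma \ref{holder} then gives
\begin{equation}\label{planar}
V(y,0)/R\geq1-2^{-n}-CR^{-\alpha}\qquad\text{for all }y.
\end{equation}

\textbf{Step 2: the operator and the medium.} With $\xi=(b,b',1)$, define
\[
F(P)=\max_{|b|\leq1,\ c_*\leq c\leq1}\ \ \min_{|b'|\leq1,\ c_*\leq c'\leq1}\big[P\xi\cdot\xi+cP_{11}+c'P_{22}\big].
\]
This operator is uniformly elliptic. If $F^+(D^2V)=0$, then both $V(y_1,y_3)$ and $-V(y_2,y_3)$ solve $F=0$.

Choose lengths $L_n\uparrow\infty$ inductively, and put $R_n=nL_n$. We require that:
\begin{itemize}
\item the numbers $1/L_n$ are rationally independent;
\item $L_n\geq6^n\|h_n\|_{C^n}$;
\item for $n\geq2$, the $(nR_{n-1}/L_n)$-neighbourhood of $\operatorname{supp}h_n$ has measure at most $2^{1-n}$ in each period.
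\end{itemize}
Let $i(n)=1$ for even $n$ and $i(n)=2$ for odd $n$. On $\Omega=(\R/\mathbb Z)^{\mathbb N}$ with Haar measure, put $(T_y\omega)_n=\omega_n+y_{i(n)}/L_n$. By rational independence, Hypothesis \ref{hyp2} holds.

Let $\Theta:\R\to[-1,1]$ be smooth and odd, with $\Theta=1$ on $[1,\infty)$, and set
\[
g(y,\omega)=\Theta\Big(\sum_{n\geq1}(-3)^nh_n\big((T_y\omega)_n\big)\Big).
\]
By the Borel--Cantelli lemma, almost surely and for all large $n$, every term of index greater than $n$ vanishes on $\{|y'|\leq nR_n\}$. So the sum is locally finite on an invariant set of full measure. The derivatives of $g$ are bounded by the choice of $L_n$.

\textbf{Step 3: comparison.} Let $n$ be large and even, and write $R=R_n$. In $\{|y'|\leq nR\}$, the $n$th term dominates the earlier ones wherever $h_n=1$. Hence $g\geq2f_n((T_y\omega)_n)-1$ in this set. With $V$ the planar solution in the strip of height $n$, put
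\[
\underline v(y)=2L_nV\Big(\omega_n+\frac{y_1}{L_n},\frac{y_3}{L_n}\Big)-(R-y_3)-\frac{2}{n^2R}\big(|y'|^2+C_1(R^2-y_3^2)\big).
\]
If $C_1$ is large in terms of the ellipticity, $\underline v$ is a subsolution of \eqref{cell} in $\{|y'|<nR\}$. On the lateral boundary $\underline v\leq-R\leq v_R$. By comparison and \eqref{planar}, $v_R(0)/R\geq1-o(1)$. Odd $n$ are treated symmetrically.
\end{proof}

\section{Ergodic BSDEs in a bounded domain}

Let $G$ be a bounded connected smooth domain, with inward unit normal $n$. In this section $U$ has one element, and we write $a$ and $g$ for the coefficients. Put $\sigma=(2a)^{1/2}$.

\begin{hypo}\label{hyp4}
The fields $a$ and $g$ are as in Hypothesis \ref{hyp1}, and:
\begin{itemize}
\item for almost every $x\in\partial G$, the translations orthogonal to $n(x)$ act ergodically;
\item $\psi(y,p)$ is stationary in $y$ and smooth, and $\psi(y,0)$, $\nabla_p\psi$ and $\nabla_y\psi/(1+|p|)$ are bounded uniformly in $(y,p,\omega)$.
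\end{itemize}
\end{hypo}

By Remark \ref{directions}, the first condition holds in every ergodic medium if $G$ is strictly convex. From now on constants may depend on $G$ and on the bounds for $\psi$. Consider the reflected diffusion
\[
\mathrm dX_t=\sigma(X_t/\eps)\der W_t+n(X_t)\der K_t
\]
in $\overline G$, and the EBSDE with unknown $(Y,Z,\lambda^\eps)$: for all $0\leq t\leq T$,
\[
Y_t=Y_T+\int_t^T\Big[\psi\Big(\frac{X_s}\eps,Z_s\sigma^{-1}\Big(\frac{X_s}\eps\Big)\Big)-\lambda^\eps\Big]\der s+\int_t^Tg\Big(\frac{X_s}\eps\Big)\der K_s-\int_t^TZ_s\der W_s .
\]
Its Markovian solution is $Y_t=v^\eps(X_t)$, where
\begin{equation}\label{pde}
a(x/\eps):D^2v^\eps+\psi(x/\eps,\nabla v^\eps)=\lambda^\eps\ \text{ in }G,\qquad\partial_nv^\eps+g(x/\eps)=0\ \text{ on }\partial G .
\end{equation}
This problem has a unique classical solution $(v^\eps,\lambda^\eps)$ vanishing at a given point of $G$ (see \cite{BD,Ri}). We always use this normalization.

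We shall use the following linear estimate. Suppose that $A:D^2z+B\cdot\nabla z=\lambda+f$ in $G$ and $\partial_nz+h=0$ on $\partial G$, where $\lambda$ is a constant, $A$ takes values in $\Sym$ and $B$ is bounded. Then, decreasing $\alpha$ if necessary,
\begin{equation}\label{apriori}
|\lambda|+[z]_{C^\alpha(\overline G)}\leq C(\|f\|_\infty+\|h\|_\infty),
\end{equation}
where $C$ depends only on $G$, $\Lambda$ and $\|B\|_\infty$. It follows from the H\"older estimate of \cite{LT} and the strong maximum principle, by the compactness argument of \cite{BD}.

Let $\mu(\nu)$ be the constant of Theorem \ref{main} for the half-space $\{y\cdot\nu>0\}$ with $\gamma=\nu$. Put
\[
\bar a=\EE[m(0)a(0)],\qquad\bar\psi(p)=\EE[m(0)\psi(0,p)],\qquad\bar g(x)=\mu(n(x)).
\]
The function $\bar g$ is measurable and $|\bar g|\leq\Lambda$. The limit problem is
\begin{equation}\label{hom}
\bar a:D^2\bar v+\bar\psi(\nabla\bar v)=\bar\lambda\ \text{ in }G,\qquad\partial_n\bar v+\bar g=0\ \text{ on }\partial G .
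\end{equation}
Since $\bar g$ need not be continuous, we define $(\bar v,\bar\lambda)$ as the uniform limit of the solutions $(\bar v^h,\bar\lambda^h)$ with smooth boundary data $h$, where $|h|\leq\Lambda$ and $h\to\bar g$ in $L^1(\partial G)$. The proof below shows that this limit exists.

\begin{theo}\label{domain}
Under Hypothesis \ref{hyp4}, $(v^\eps,\lambda^\eps)$ converges in probability to $(\bar v,\bar\lambda)$ in $C(\overline G)\times\R$ as $\eps\to0$.
\end{theo}
\begin{proof}
For smooth $h$ with $|h|\leq\Lambda$, put
\[
I_t=\int_0^t\big(g(X_s/\eps)-h(X_s)\big)\der K_s,\qquad\mathscr D^\eps(h)=\sup_{x\in\overline G}\ \sup_{t\leq1}|\E_xI_t| .
\]
It\^o's formula for a smooth function with normal derivative $1$ gives $\E_xK_1\leq C$. In Steps 1 and 2 we prove that
\begin{equation}\label{D}
\limsup_{\eps\to0}\EE\,\mathscr D^\eps(h)\longrightarrow0\qquad\text{as }\|h-\bar g\|_{L^1}\to0 .
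\end{equation}

\textbf{Step 1: cycles.} Fix $R$. For $y\in\partial G$ and $i=1,2$ let
\[
f(y)=(R\eps)^{-1}\E_yI_{\tau_{B(y,R\eps)}},\qquad f_i(y)=\sup\{|f(z)|:z\in\partial G,\ |z-y|\leq iR\eps\}.
\]
As $\eps\to0$, the domains $(G-y)/\eps$ converge smoothly to the half-space with normal $n(y)$. The translates of $(a,g)$ form a precompact family, and the linear exit problem is stable under such limits. So, uniformly in $\omega$, $f$ differs near $y$ by $o(1)$ from the corresponding half-ball quantity in the medium $T_{y/\eps}\omega$. For the same reason, the expected local time in a ball of radius $R\eps$ obeys bounds of the form \eqref{loc}.

Let $w_\nu=w^{\mu(\nu)}$ be the function of Proposition \ref{balls} for the direction $\nu$. By stationarity,
\[
\limsup_{\eps\to0}\EE f_2(y)\leq\EE\sup_{z\perp n(y),\ |z|\leq3R}|w_{n(y)}(z,R)|+C|h(y)-\bar g(y)| .
\]
Proposition \ref{balls} and bounded convergence give
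\begin{equation}\label{f2}
\limsup_{R\to\infty}\ \limsup_{\eps\to0}\ \EE\int_{\partial G}f_2\leq C\|h-\bar g\|_{L^1}.
\end{equation}

Decompose the path into cycles of radius $R\eps$, as in Section \ref{seccycles}. On the boundary points visited by a cycle started at $y$, we have $f_1\geq|f(y)|$. Hence
\begin{equation}\label{DU}
\mathscr D^\eps(h)\leq C\sup_{\overline G}\Phi+CR\eps,\qquad\text{where }\Phi(x)=\E_x\int_0^\infty e^{-t}f_1(X_t)\der K_t .
\end{equation}

\textbf{Step 2: the boundary measure.} Let $M$ be the invariant probability of $X$, and let $\pi(Q)=\E_M\int_0^1\one_Q(X_t)\der K_t$. Then $\pi(\partial G)\leq C$, $\int\Phi\der M=\int f_1\der\pi$, and
\[
\int a(x/\eps):D^2\varphi\der M+\int\partial_n\varphi\der\pi=0,\qquad\varphi\in C^2(\overline G).
\]
Cover $\partial G$ by finitely many charts which map $y+tn(y)$, $y\in\partial G$, to (coordinates of $y$, $t$), followed by a fixed dilation. In each chart, the images of $M$, $\pi$, $m(\cdot/\eps)$ and $a(\cdot/\eps)$ satisfy Hypothesis \ref{hyp3} for every $\rho>0$, with constants independent of $\eps$. The first order term created by the chart accounts for the right side of \eqref{adj}.

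The differential of a chart is Lipschitz. So the weak oscillation of the transformed matrix at scale $r$ is at most $C(e(y/\eps,Cr/\eps)+r)$, where $y$ is the corresponding point of $\partial G$.

Apply the first inequality of \eqref{two} to the set $\{f_1>\eta\}$, with $\rho=cR\eps$ and $N$ a large constant. The $\rho$-neighbourhood of this set lies in $\{f_2>\eta\}$. We obtain, for every $\eta>0$,
\[
\int f_1\der\pi\leq C\eta+C\Big(\frac1\eta\int_{\partial G}f_2+\int_{\partial G}\int_{cR}^\infty e(y/\eps,r)^2\,\frac{\mathrm dr}r\der y\Big)^{1/C}.
\]
The expectation of the double integral does not depend on $\eps$, and it tends to $0$ as $R\to\infty$ by Lemma \ref{carleson}. By \eqref{f2}, $\EE\int\Phi\der M$ therefore tends to $0$ when $\eps\to0$, then $R\to\infty$, then $h\to\bar g$.

The function $\Phi$ is nonnegative and bounded. It is uniformly H\"older continuous by \eqref{apriori}, applied to smooth approximations of $f_1$. By the doubling property in the interior and at the boundary (Appendix \ref{appC}), $M(B(x,r))\geq c(r)>0$ for all $x\in\overline G$. So $\sup\Phi$ is small whenever $\int\Phi\der M$ is small. With \eqref{DU} this proves \eqref{D}.

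\textbf{Step 3: replacing $g$ by $h$.} Since $I_t^2=2\int_0^t(I_t-I_s)\der I_s$, the Markov property gives $\E_xI_t^2\leq C\mathscr D^\eps(h)$ for $t\leq1$.

Let $(v^{\eps,h},\lambda^{\eps,h})$ solve \eqref{pde} with $h$ in place of $g(\cdot/\eps)$. The difference $z=v^\eps-v^{\eps,h}$ satisfies
\[
a(x/\eps):D^2z+B\cdot\nabla z=\lambda^\eps-\lambda^{\eps,h}\ \text{ in }G,\qquad\partial_nz+g(x/\eps)-h=0\ \text{ on }\partial G,
\]
with $|B|\leq\|\nabla_p\psi\|_\infty$. Let $\E^B$ refer to the reflected diffusion with the additional drift $B$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $|\E_x^BI_t|\leq C\mathscr D^\eps(h)^{1/2}$ for $t\leq1$. By the Markov property, the function $z_1(x)=\E^B_x\int_0^\infty e^{-t}\der I_t$ obeys the same bound.

Now $z_1$ has the same normal derivative as $z$, and $a(x/\eps):D^2z_1+B\cdot\nabla z_1=z_1$. Applying \eqref{apriori} to $z-z_1$, we get
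\begin{equation}\label{replace}
|\lambda^\eps-\lambda^{\eps,h}|+\|v^\eps-v^{\eps,h}\|_\infty\leq C\mathscr D^\eps(h)^{1/2}.
\end{equation}

\textbf{Step 4: conclusion.} For fixed $h$, the family $(v^{\eps,h},\lambda^{\eps,h})$ is precompact by \eqref{apriori}. By interior homogenization \cite{PV,CSW,AS}, almost surely every limit point solves the first equation of \eqref{hom}. It also satisfies $\partial_nv+h=0$ in the viscosity sense, because the $v^{\eps,h}$ satisfy this condition together with Pucci inequalities independent of $\eps$. By uniqueness, $(v^{\eps,h},\lambda^{\eps,h})\to(\bar v^h,\bar\lambda^h)$.

By \eqref{D} and \eqref{replace}, the pairs $(\bar v^h,\bar\lambda^h)$ form a Cauchy family as $h\to\bar g$, and $(v^\eps,\lambda^\eps)$ converges in probability to their limit.
\end{proof}

\appendix

\section{Proof of Lemma \ref{holder}}\label{appA}

Write $v=v_O^\mu$. The bound $|v|\leq CR$ follows from $\E K_{\tau_O}\leq2R$. Let $z\in\Hb$ and $r\leq R$. All balls below are intersected with $\Hb$.

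Suppose first that $B(z,2r)\subset O$. Let $l$ be the midpoint between the infimum and the supremum of $v$ on $B(z,2r)$. One of the sets $\{v\geq l\}$, $\{v\leq l\}$ contains a compact set $Q\subset B(z,r)$ with $|Q|\geq cr^d$. Apply dynamic programming at the first time that the process hits $Q$ or leaves $B(z,2r)$. The hitting estimate and \eqref{loc} hold for every admissible process, so
\[
\osc_{B(z,r)}v\leq(1-c)\osc_{B(z,2r)}v+Cr .
\]
If $z\in\partial O$, take $Q\subset B(z,r)\setminus O$ and stop also at $\tau_O$. This gives
\[
\sup_{B(z,r)}|v|\leq(1-c)\sup_{B(z,2r)}|v|+Cr .
\]
Iterating the two inequalities proves the H\"older estimate.

If $O\subset O'$, dynamic programming at $\tau_O$ gives $|v^\mu_O-v^\mu_{O'}|\leq\sup_{\partial O\cap\Hb}|v^\mu_{O'}|$ in $O$. Compare both $B(y,R)$ and $B(z,R')$ with $O'=B(y,R+|y-z|+|R-R'|)$. The H\"older estimate for $v_{O'}^\mu$ then yields \eqref{equi}. \qed

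\section{Proof of Lemma \ref{carleson}}\label{appB}

We may assume that $\|h\|_\infty=1$. Fix a system of dyadic cubes, and write $\ell(Q)$ for the side length of $Q$. Let $h_Q$ be the $\nu$-average of $h$ on $Q$, and let $\mathrm D_Qh=\sum(h_{Q'}-h_Q)\one_{Q'}$, summed over the children $Q'$ of $Q$. These martingale differences are orthogonal in $L^2(\nu)$. So the numbers
\[
e_Q^2=\frac1{\nu(Q)}\sum_{Q'\subset Q}\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\alpha\|\mathrm D_{Q'}h\|^2_{L^2(\nu)},
\]
where the sum is now over all dyadic subcubes, satisfy
\begin{equation}\label{dy}
\sum_{Q\subset Q_0}e_Q^2\,\nu(Q)\leq C\nu(Q_0)\qquad\text{for every }Q_0.
\end{equation}
For $\varphi\in C^\alpha$ we have $|\mathrm D_{Q'}\varphi|\leq C[\varphi]_{C^\alpha}\ell(Q')^\alpha$. By the Cauchy--Schwarz inequality,
\[
\Big|\int_Q\varphi\,(h-h_Q)\der\nu\Big|=\Big|\sum_{Q'\subset Q}\int\mathrm D_{Q'}\varphi\ \mathrm D_{Q'}h\der\nu\Big|\leq C[\varphi]_{C^\alpha}\ell(Q)^\alpha e_Q\,\nu(Q).
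\]
There are finitely many shifted dyadic systems such that every ball $B(x,r)$ lies in a cube $Q$ of one of them with $\ell(Q)\leq Cr$. For this cube, doubling gives $\wosc[h,\nu](x,r)\leq Ce_Q$. Hence \eqref{dy} implies \eqref{carl}.

Now let $\nu=m$ and $h=a$. We transfer \eqref{dy} to Lebesgue measure by the John--Nirenberg argument. Keep finitely many of the $e_Q$ and set the others to zero. Let $A$ be the best constant such that $\sum_{Q\subset Q_0}e_Q^2|Q|\leq A|Q_0|$ for all $Q_0$.

Given $Q_0$, consider the maximal cubes $Q_j\subset Q_0$ with $\sum_{Q_j\subset Q\subset Q_0}e_Q^2>2C$, where $C$ is the constant in \eqref{dy}. They carry at most half of $m(Q_0)$. By (K1), $\sum_j|Q_j|\leq(1-c)|Q_0|$. The cubes contained in no $Q_j$ contribute at most $2C|Q_0|$. Thus $A\leq2C+(1-c)A$, that is, $A\leq2C/c$.

It follows that
\[
\int_{B_t}\int_0^te(x,r)^2\,\frac{\mathrm dr}r\der x\leq C|B_t|\qquad\text{for all }t>0 .
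\]
Take expectations, use stationarity under all translations of $\R^d$, and let $t\to\infty$. \qed

\section{Proof of Lemma \ref{doubling}}\label{appC}

Let $z\in\R^d$ and $r\leq s\leq Cr$, and put $\varphi(y)=(s^2-|y-z|^2)_+^l$. If $l$ is a large constant, direct computation gives
\[
\tilde a:D^2\varphi-D|\nabla\varphi|\geq
\begin{cases}
r^2(s^2-|y-z|^2)_+^{l-2}&\text{if }|y-z|\geq r,\\
-Cr^{2l-2}&\text{if }|y-z|<r .
\end{cases}
\]
By \eqref{adj}, the $M$-integral of the left side is at most $-\int\tilde\gamma\cdot\nabla\varphi\der\pi$. We use this three times.

First take $s=3r$, with $B(z,3r)\subset H$. There is no boundary term, and we obtain the interior doubling property $M(B(z,2r))\leq CM(B(z,r))$.

Next take $z=x+2\Lambda re_d$ and $s^2=4(\Lambda^2+1)r^2$. On $\partial H$ the function $\varphi$ vanishes outside $\Delta(x,2r)$, and there $\tilde\gamma\cdot(z-y)\geq0$. So $\tilde\gamma\cdot\nabla\varphi\geq0$. On $B(x,r)\cap\Hb$ we have $s^2-|y-z|^2\geq3r^2$. Hence $M(B(x,r))\leq CM(B(z,r))$. By interior doubling along a chain of balls, $M(B(z,r))\leq CM(B(x,r/2))$. This is the doubling property at the boundary.

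Then take $z=x-re_d$ and $s=3r$. Now $|y-z|\geq r$ on $\Hb$, so $M(B(x,r))\leq Cr\,\pi(\Delta(x,3r))$.

Finally, test \eqref{adj} with $y_d\,\chi((y-x)/2r)$. This gives $r\,\pi(\Delta(x,r))\leq CM(B(x,2r))$. Together with doubling, the last two inequalities give $M(B(x,r))\approx r\,\pi(\Delta(x,r))$. \qed

\end{document}
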